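# A contraction proof of the Nguyen–Zaag theorem on refined blow-up profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Zaag constructed blow-up solutions of $u_t=\Delta u+|u|^{p-1}u$ that differ from a given solution with the stable profile by an arbitrary quadratic Hermite mode of size $|\log(T-t)|^{-2}$. We prove their theorem by one contraction in a Gaussian Sobolev space, followed by the comparison principle. The same argument prescribes Hermite modes of every degree $k\ge2$. We also reprove their sharp-profile theorem, and extend their classification modulo bounded functions from $p\ge3$ to all $p>1$.

## 1. Setting and results

Let $N\ge1$, $p>1$, $\beta=1/(p-1)$ and $\kappa=\beta^\beta$. In the similarity variables
$$
w(y,s)=(T-t)^\beta u(x,t),\qquad y=\frac{x}{\sqrt{T-t}},\qquad s=-\log(T-t),
$$
the equation $u_t=\Delta u+|u|^{p-1}u$ on $\mathbb R^N$ becomes
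$$
w_s=\mathcal Lw+F(w),\qquad \mathcal L=\Delta-\tfrac12y\cdot\nabla+1,\qquad F(w)=|w|^{p-1}w-(1+\beta)w. \tag{1}
$$
The letters $u$ and $w$ are always related in this way. Put
$$
\varphi(y,s)=\kappa-\frac{\kappa}{4ps}(|y|^2-2N),\qquad f(\xi)=\kappa\Big(1+\frac{p-1}{4p}|\xi|^2\Big)^{-\beta}.
$$
Let $\mathcal S$ be the set of bounded solutions of (1), defined for large $s$, that have the stable profile: for every $R>0$,
$$
\sup_{|y|\le R}|w-\varphi|=O\Big(\frac{\log s}{s^2}\Big),\qquad \sup_{|\xi|\le R}|w(\xi\sqrt s,s)-f(\xi)|\to0. \tag{2}
$$

For $(N-2)p<N+2$, this is the class $\mathbb B_{0,T}$ of [NZ] in similarity variables. Indeed, (2) lists two of the equivalent conditions that define that class. Moreover, in this range every solution blowing up at time $T$ satisfies $\|u(t)\|_\infty\le C(T-t)^{-\beta}$ [GMS]. The subclass $\mathbb B'_{0,T}$ consists of the solutions that are bounded on $\{|x|\ge r\}\times[0,T)$ for every $r>0$.

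A *reference solution* is a solution $\hat w\in\mathcal S$ such that
$$
\sup_{y\in\mathbb R^N}|\hat w(y,s)-f(y/\sqrt s)|=O(s^{-1/2}). \tag{3}
$$
Such solutions exist [BK, MZ]. As in [NZ], one of them is taken as given.

Let $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$, and let $\|\cdot\|$ be the norm of $L^2_\rho$. Let $H=H^1_\rho$, with $\|g\|_H^2=\|g\|^2+2\|\nabla g\|^2$. The operator $\mathcal L$ is self-adjoint on $L^2_\rho$, with eigenvalues $1-j/2$, $j\ge0$. The corresponding eigenspace $E_j$ is spanned by the Hermite polynomials of degree $j$. In particular, $E_2$ consists of the polynomials
$$
h_A(y)=\tfrac12y^TAy-\operatorname{tr}A,\qquad A\text{ real symmetric}.
$$

### Known results

For $(N-2)p<N+2$ and a radially decreasing reference solution, Nguyen and Zaag proved the following.

**Theorem A** ([NZ, Theorem 1]). *For every symmetric matrix $A$ there are $T_A>0$ and $u_A\in\mathbb B'_{0,T_A}$ such that $w_A-\hat w=s^{-2}h_A+o(s^{-2})$ in $L^2_\rho$.*

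**Theorem B** ([NZ, Theorem 2]). *For every $u\in\mathbb B_{0,T}$ there is $A$ such that $w-w_A=O(s^{-3}e^{-s/2})$ in $L^2_\rho$ and in $L^\infty_{\rm loc}$. Moreover, near $(0,T)$,*
$$
|u(x,t)-u_A(x,t+T_A-T)|\le C\operatorname{mM}\left\{\frac{(T-t)^{1/2-\beta}}{|\log(T-t)|^{3/2}},\ \frac{|x|^{1-2\beta}}{|\log|x||^{2-\beta}}\right\},
$$
*where $\operatorname{mM}=\min$ if $p<3$ and $\operatorname{mM}=\max$ if $p\ge3$.*

Thus, for $p\ge3$, the singularity is determined up to bounded functions by $N(N+1)/2$ parameters. The word "unique" in [NZ, Theorem 1] must be read as uniqueness for the Cauchy problem with the constructed data. The expansion itself does not determine the solution, as Theorem 1 below shows with $k=3$.

The case $N=1$ is due to Fermanian Kammerer and Zaag [FZ]. They also classified differences of solutions in every dimension, and [NZ] uses that classification for both theorems. Theorem A is applied to blow-up sets in [GNZ], and non-explicit profiles for perturbed equations are studied in [B]. Hou, Nguyen and Wang [HNW] construct the leading profile for $p=2$ without a topological argument, but do not prescribe the term of order $s^{-2}$.

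The only earlier proof of Theorem A for $N\ge2$ that I know is the original one. It uses a five-component shrinking set, a Feynman–Kac analysis of the linearized propagator, a transversality lemma and degree theory.

### What is new

Set
$$
\mu_k(s)=s^{-k}e^{(1-k/2)s}.
$$

**Theorem 1.** *Let $p>1$, let $\hat w$ be any reference solution, let $k\ge2$ and let $h\in E_k$. For every sufficiently large $s_0$, equation (1) has a solution $w$ on $\mathbb R^N\times[s_0,\infty)$ such that*
$$
\Big\|\frac{w(s)-\hat w(s)}{\mu_k(s)}-h\Big\|_H\le Cs^{-1/6},\qquad \|w(s)-\hat w(s)\|_\infty\le \frac Cs .
$$
*In particular, $w$ is again a reference solution. With $T=e^{-s_0}$, the corresponding $u$ blows up at $(0,T)$ and is bounded on $\{|x|\ge r\}\times[0,T)$ for every $r>0$.*

Theorem A is the case $k=2$, $h=h_A$. The main contribution is the proof, in Sections 2 and 3. It uses none of the four tools listed above, and no result of [NZ] or [FZ].

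We truncate the nonlinearity in the *values* of $w-\hat w$. The truncated problem is solved by a contraction on a whole Banach space, with $h$ as the inhomogeneous term. Pointwise bounds play no role in the fixed point. They are proved afterwards, and show that the truncation is never active.

Sections 4 and 5 are not needed for Theorem A. They give a self-contained proof of Theorem B and of the following extension, which to my knowledge is new for $p<3$.

**Theorem 2.** *Let $p>1$, and let $m$ be the largest integer strictly less than $2p/(p-1)$. There is a family of reference solutions $w_{\mathbf h}$, indexed by $\mathbf h\in E_2\times\dots\times E_m$, with the following property. For each $w\in\mathcal S$ there is exactly one $\mathbf h$ such that $u-u_{\mathbf h}$ is bounded near $(0,T)$, both solutions being taken with blow-up time $T$. For this $\mathbf h$, $u-u_{\mathbf h}\to0$ as $(x,t)\to(0,T)$.*

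The number of parameters is $\binom{N+m}{N}-N-1$. It equals $N(N+1)/2$ exactly when $p\ge3$.

**Credit for ideas.** Linearizing around an exact solution comes from [FZ, NZ]. The fixed point is the classical Lyapunov–Perron method, used as in the Levinson and Hartman–Wintner theory of asymptotic integration. Applying Mehler's formula over times of order $\log s$ goes back to Herrero and Velázquez; see [V]. Step 3 in Section 3 is a barrier proof of a case of the Giga–Kohn criterion for excluding blow-up [GK].

## 2. Preliminaries

Let $P_j$ be the orthogonal projection onto $E_j$. Then $\|g\|_H^2=\sum_j(1+j)\|P_jg\|^2$.

The function $F$ is $C^1$ and is smooth near $\kappa$, with $F'(\kappa)=0$ and $F''(\kappa)=p/\kappa$. Hence, for $\zeta$ in any bounded set,
$$
|F'(\zeta)|\le C|\zeta-\kappa|,\qquad \Big|F'(\zeta)-\frac p\kappa(\zeta-\kappa)\Big|\le C|\zeta-\kappa|^2. \tag{4}
$$

### Comparison and smoothing

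Mehler's formula reads $e^{t\mathcal L}g(y)=e^t\int \mathsf M_t(y,x)g(x)\,dx$, where
$$
\mathsf M_t(y,x)=\big(4\pi(1-e^{-t})\big)^{-N/2}\exp\Big(-\frac{|x-e^{-t/2}y|^2}{4(1-e^{-t})}\Big).
$$
Let $g$ be a mild solution in $L^2_\rho$ of $g_s=(\mathcal L+V)g$, with $V$ bounded. By parabolic regularity, $g$ is continuous after the initial time. Suppose that $V|g|\le a|g|+b$ on the time interval $[\sigma,s]$, where $a$ is constant and $b\ge0$ depends only on time. Kato's inequality and the comparison principle give
$$
|g(s)|\le e^{a(s-\sigma)}e^{(s-\sigma)\mathcal L}|g(\sigma)|+\int_\sigma^se^{(1+a)(s-\tau)}b(\tau)\,d\tau. \tag{5}
$$
A Gaussian integration gives
$$
\int \frac{\mathsf M_t(y,x)^2}{\rho(x)}\,dx=(1-e^{-2t})^{-N/2}\exp\Big(\frac{|y|^2}{2(1+e^t)}\Big).
$$
So if $t\ge1$ and $V\le a$ on $[s-t,s]$, then (5) and Cauchy–Schwarz yield
$$
|g(y,s)|\le Ce^{(1+a)t}\exp\big(\tfrac14e^{-t}|y|^2\big)\,\|g(s-t)\|. \tag{6}
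$$

### The expansion in $L^2_\rho$

The following form of (2) is standard. We include a proof for completeness.

**Lemma 3.** *If $w\in\mathcal S$, then $\|w(s)-\varphi(s)\|=O(s^{-3/2})$.*

*Proof.* The function $g=w-\varphi$ solves $g_s=\mathcal Lg+F(w)-F(\kappa)-\varphi_s$. Since $w$ is bounded and $|w-\kappa|\le2\max(|g|,|\varphi-\kappa|)$, we have
$$
|F(w)-F(\kappa)|\le C|w-\kappa|^2\le C|g|+C|\varphi-\kappa|^2 .
$$
Integration by parts, using $y\rho=-2\nabla\rho$, gives $\||y|g\|^2\le16\|\nabla g\|^2+4N\|g\|^2$. Hence, for a fixed large $R$,
$$
\frac12\frac d{ds}\|g\|^2\le\int\Big(C-\frac{|y|^2}{16}\Big)g^2\rho+Cs^{-4}\le-\|g\|^2+C\sup_{|y|\le R}g^2+Cs^{-4}.
$$
By (2), the last two terms are $O(s^{-3})$. Gronwall's lemma finishes the proof. ∎

### The potential

Fix $k\ge2$ and write
$$
P=P_k,\qquad Q=1-P,\qquad P_+=\sum_{j<k}P_j,\qquad P_-=\sum_{j>k}P_j,\qquad L=\mathcal L-1+\frac k2 .
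$$
Thus $L=(k-j)/2$ on $E_j$. The substitution $v=\mu_kz$ turns $v_s=(\mathcal L+V)v$ into
$$
z_s=Lz+Wz,\qquad W=V+k/s .
$$
Given a constant $M$, call $W$ *admissible* if
$$
W=\frac ks+\int_0^1F'(\zeta_\theta)\,d\theta,\qquad\text{where}\quad |\zeta_\theta(y,s)|\le M,\quad \|\zeta_\theta(s)-\varphi(s)\|\le Ms^{-3/2}.
$$

**Lemma 4.** *There are a constant $C$ and a nonincreasing function $\varepsilon(s)\to0$, depending only on $N,p,k,M$, such that every admissible $W$ satisfies, for $s\ge1$:*

- (a) $\|WPg\|+\|PWg\|\le Cs^{-2/3}\|g\|$;
- (b) $\|Wg\|\le\varepsilon(s)\|g\|_H$;
- (c) $\|PWPg\|\le Cs^{-4/3}\|g\|$.

*Proof.* It suffices to treat $W=k/s+F'(\zeta)$ and then average in $\theta$. Since $\zeta$ is bounded and $\|\zeta-\kappa\|\le C/s$, we have $\|\zeta-\kappa\|_{L^3_\rho}\le Cs^{-2/3}$. By (4), $\|W\|_{L^3_\rho}\le Cs^{-2/3}$. For a polynomial $q$ of degree at most $n$, Hölder's inequality and the equivalence of norms in finite dimension give
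$$
\|Wq\|\le\|W\|_{L^3_\rho}\|q\|_{L^6_\rho}\le C_ns^{-2/3}\|q\|.
$$
This proves (a), since $PW$ is the adjoint of $WP$.

Splitting the Hermite expansion of $g$ at degree $n$ and using $|W|\le C$ gives
$$
\|Wg\|\le(C_ns^{-2/3}+Cn^{-1/2})\|g\|_H.
$$
Taking the infimum over $n$ proves (b).

For (c), use (4) to write
$$
W=\frac{4k-(|y|^2-2N)}{4s}+Z,\qquad |Z|\le C|\zeta-\kappa|^2+C|\zeta-\varphi|.
$$
Then $\|Z\|_{L^{3/2}_\rho}\le Cs^{-4/3}$, so $\|PZPg\|\le Cs^{-4/3}\|g\|$ by Hölder's inequality. The monic Hermite polynomials in one variable satisfy $yh_j=h_{j+1}+2jh_{j-1}$, and therefore
$$
(y^2-2)h_j=h_{j+2}+4jh_j+4j(j-1)h_{j-2}.
$$
Summing over the coordinates gives $P(|y|^2-2N)P=4kP$. So the first term of $W$ contributes nothing to $PWP$. ∎

The cancellation in (c) is the reason for the factor $s^{-k}$ in $\mu_k$.

### The integral operator

For $s_0\ge1$, let $X$ be the Banach space of continuous maps $z:[s_0,\infty)\to H$ with
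$$
\|z\|_X=\sup_{s\ge s_0}\big(\|Pz(s)\|+s^{1/2}\|Qz(s)\|_H\big)<\infty .
$$
Writing $z=Pz+Qz$ and applying Lemma 4, we get
$$
\|Wz(s)\|\le\big(Cs^{-1/6}+\varepsilon(s)\big)s^{-1/2}\|z\|_X,\qquad \|PWz(s)\|\le Cs^{-7/6}\|z\|_X. \tag{7}
$$

Put $\Gamma(t)=e^{tL}P_-$ for $t>0$ and $\Gamma(t)=-e^{tL}P_+$ for $t<0$. The Hermite expansion gives
$$
\|\Gamma(t)\|_{L^2_\rho\to H}\le\sup_{j\ne k}\sqrt{1+j}\;e^{-|j-k||t|/2}\le C(1+|t|^{-1/2})e^{-|t|/2}. \tag{8}
$$
Define
$$
(\mathcal IG)(s)=\int_{s_0}^\infty\Gamma(s-\tau)G(\tau)\,d\tau-\int_s^\infty PG(\tau)\,d\tau .
$$
This is Duhamel's formula for $z_s=Lz+G$, with the modes $j>k$ integrated from $s_0$ and the others from infinity. By (7), (8) and the inequality $s/\tau\le1+|s-\tau|$, every admissible $W$ satisfies
$$
\|\mathcal I(Wz)\|_X\le C\big(s_0^{-1/6}+\varepsilon(s_0)\big)\|z\|_X . \tag{9}
$$

## 3. Proof of Theorem 1

Constants may depend on $N,p,k,h,\hat w$, but not on $s_0$.

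### Step 1. Solving a truncated equation

Let
$$
\psi(y,s)=s^{-3/2}\min(1+|y|^2,\,s),\qquad [r]=\max\big(-\psi,\min(r,\psi)\big).
$$
We solve
$$
v_s=\mathcal Lv+\mathcal N(v),\qquad \mathcal N(v)=\int_0^vF'(\hat w+[r])\,dr. \tag{10}
$$
If $|v|\le\psi$, then $\mathcal N(v)=F(\hat w+v)-F(\hat w)$, and so $\hat w+v$ solves (1).

With $v=\mu_kz$, equation (10) reads $z_s=Lz+G(z)$, where $G(z)=\mu_k^{-1}\mathcal N(\mu_kz)+kz/s$. We have $G(0)=0$. For any $z_1,z_2$, with $v_i=\mu_kz_i$,
$$
G(z_1)-G(z_2)=W\,(z_1-z_2),\qquad W=\frac ks+\int_0^1F'\big(\hat w+[\theta v_1+(1-\theta)v_2]\big)\,d\theta. \tag{11}
$$
Since $\psi\le s^{-1/2}$ and $\|\psi\|\le Cs^{-3/2}$, Lemma 3 shows that $W$ is admissible, with $M$ independent of $z_1,z_2,s_0$.

We also want bounded initial data. Let $\chi(y)=\chi_0(y/\sqrt{s_0})$, where $\chi_0\in C_c^\infty(B_1)$ equals $1$ near $0$. Let $\Pi=P+P_+$, the projection onto polynomials of degree at most $k$. For such polynomials,
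$$
\|\chi q-q\|_H\le Ce^{-cs_0}\|q\|
$$
with some $c>0$. Hence, for large $s_0$, each such $q$ equals $\Pi(\chi\tilde q)$ for a unique polynomial $\tilde q$ of degree at most $k$, and $\|\tilde q\|\le2\|q\|$. The linear map $Jq=\chi\tilde q$ satisfies
$$
\Pi Jq=q,\qquad \|P_-Jq\|_H\le Ce^{-cs_0}\|q\|. \tag{12}
$$

Define $\Phi:X\to X$ by
$$
\Phi(z)(s)=h+e^{(s-s_0)L}P_-J\Pi z(s_0)+\mathcal I\big(G(z)\big)(s).
$$
By (9), (11) and (12), its Lipschitz constant is at most
$$
C\big(s_0^{1/2}e^{-cs_0}+s_0^{-1/6}+\varepsilon(s_0)\big),
$$
which is less than $1/2$ for large $s_0$. Since $\Phi(0)=h$, there is a fixed point $z$ with $\|z\|_X\le2\|h\|$.

The function $v=\mu_kz$ is a mild solution of (10). By (7), $Pz(s)-h=-\int_s^\infty PG(z)=O(s^{-1/6})$. Also $\|Qz(s)\|_H\le Cs^{-1/2}$. Thus
$$
\|z(s)-h\|_H\le Cs^{-1/6},\qquad \|v(s)\|\le C\mu_k(s)\le Cs^{-2}. \tag{13}
$$
At $s=s_0$, the fixed point equation gives $P_-z(s_0)=P_-J\Pi z(s_0)$. By (12), this means $z(s_0)=J\Pi z(s_0)$. So $z(s_0)$ is $\chi$ times a polynomial of degree at most $k$ with bounded coefficients. Since $|y|\le\sqrt{s_0}$ on the support of $\chi$,
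$$
|v(y,s_0)|\le Cs_0^{-2}\min(1+|y|^2,\,s_0). \tag{14}
$$

### Step 2. The truncation is inactive

Write (10) as $v_s=(\mathcal L+V)v$, with the bounded potential $V=\int_0^1F'(\hat w+[\theta v])\,d\theta$. By (3),
$$
|\hat w+[\theta v]|\le f(y/\sqrt s)+Cs^{-1/2}.
$$
Recall that $F'(\zeta)=p|\zeta|^{p-1}-1-\beta$, that $f\le\kappa$, and that $f$ vanishes at infinity. We can therefore fix $K\ge1$ such that, for large $s_0$,
$$
V\le Cs^{-1/2}\ \text{ everywhere},\qquad V\le-1-\beta/2\ \text{ for }|y|\ge K\sqrt s. \tag{15}
$$

First let $|y|\le K\sqrt s$, and put $t=1+\log(1+|y|^2)$. Then $t\le C\log s\le s/2$. On $[\max(s_0,s-t),s]$ we have $V\le a:=Cs^{-1/2}$, and $e^{at}\le C$.

If $s-t\ge s_0$, then (6) and (13) give
$$
|v(y,s)|\le Ce^t\|v(s-t)\|\le Cs^{-2}(1+|y|^2).
$$
If $s-t<s_0$, then $s\le2s_0$, and (5) and (14) give the same bound:
$$
\begin{aligned}
|v(y,s)|&\le Cs_0^{-2}\,e^{(s-s_0)\mathcal L}(1+|y|^2)\\
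&=Cs_0^{-2}\big(|y|^2-2N+(2N+1)e^{s-s_0}\big)\le Cs^{-2}(1+|y|^2).
\end{aligned}
$$

In particular, $|v|\le C/s$ for $|y|\le K\sqrt s$. Together with (15), this shows that
$$
V|v|\le-(1+\beta/2)|v|+C/s\qquad\text{on all of }\mathbb R^N.
$$
By (5) and (14),
$$
\|v(s)\|_\infty\le \frac{C}{s_0}e^{-\beta(s-s_0)/2}+C\int_{s_0}^se^{-\beta(s-\tau)/2}\,\frac{d\tau}\tau\le\frac Cs .
$$

Combining these bounds, we have everywhere
$$
|v|\le Cs^{-2}\min(1+|y|^2,\,s)=Cs^{-1/2}\psi .
$$
For large $s_0$ this gives $|v|\le\psi$. Hence $w=\hat w+v$ is a bounded mild solution of (1), and so a classical one. It satisfies both estimates of Theorem 1. The last display shows that it inherits (2) and (3) from $\hat w$.

### Step 3. Blow-up occurs only at the origin

Let $T=e^{-s_0}$. By (3) for $w$, we have $u(0,t)\sim\kappa(T-t)^{-\beta}$. Fix $r>0$. Again by (3), there is $t_1<T$ such that
$$
|u(x,t)|\le\tfrac\kappa4(T-t)^{-\beta}\qquad\text{for }|x|\ge r,\quad t_1\le t<T .
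$$
For $|x_0|\ge2r$ and $\eta>0$, define on $B_r(x_0)\times[t_1,T)$
$$
U=\tfrac\kappa2D^{-\beta},\qquad D=T-t+\eta\,(r^2-|x-x_0|^2)^2 .
$$
Then $|\Delta D|+|\nabla D|^2/D\le C\eta r^2$, and
$$
U_t-\Delta U-U^p=\frac{\beta U}{D}\Big(1-2^{1-p}+\Delta D-(1+\beta)\frac{|\nabla D|^2}D\Big).
$$
So for small $\eta$, independent of $x_0$, the function $U$ is a supersolution and $U\ge|u|$ on the parabolic boundary. Comparison with $\pm u$ gives
$$
|u(x_0,t)|\le\tfrac\kappa2(\eta r^4)^{-\beta}\qquad\text{for }|x_0|\ge2r,\quad t_1\le t<T.
$$
For $t\le t_1$, $u$ is bounded because $w$ is. As $r$ is arbitrary, this proves Theorem 1, and with it Theorem A. ∎

## 4. The difference of two solutions

In this section $w_1,w_2\in\mathcal S$ and $v=w_1-w_2$. Then
$$
v_s=(\mathcal L+V)v,\qquad V=\int_0^1F'\big(\theta w_1+(1-\theta)w_2\big)\,d\theta .
$$
By Lemma 3, $W=V+k/s$ is admissible for each $k$. The next two propositions replace the results of [FZ] used in [NZ].

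**Proposition 5.** *The quotient $v/\mu_2$ converges in $H$ to an element of $E_2$. If $k\ge2$ and $v/\mu_k\to0$ in $H$, then $v/\mu_{k+1}$ converges in $H$ to an element of $E_{k+1}$.*

*Proof.* Let $Y_\pm$ be the spaces of continuous maps $z:[s_0,\infty)\to H$ with finite norm $\sup_s e^{\mp s/3}\|z(s)\|_H$. Then $Y_-\subset X\subset Y_+$.

*Claim.* If $z=v/\mu_k\in Y_+$, then $z$ converges in $H$ to some $h\in E_k$. If $h=0$, then $z\in Y_-$.

Define $\mathcal I'$ like $\mathcal I$, with $+\int_{s_0}^sPG$ in place of $-\int_s^\infty PG$. By (7), (8) and Lemma 4(b), for large $s_0$:

- $z\mapsto\mathcal I'(Wz)$ is a contraction on both $X$ and $Y_+$;
- $z\mapsto\mathcal I(Wz)$ is a contraction on both $X$ and $Y_-$.

Since $\|z(s)\|=o(e^{s/2})$, the modes $j<k$ can be integrated from infinity. Duhamel's formula gives
$$
z=e^{(s-s_0)L}(P+P_-)z(s_0)+\mathcal I'(Wz).
$$
Regard the first term on the right as given. It lies in $X$, so this equation has a solution in $X$. It has only one solution in $Y_+$. Hence $z\in X$. By (7), $(Pz)'=PWz$ is integrable, so $z$ converges in $H$ to some $h\in E_k$.

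If $h=0$, then
$$
z=e^{(s-s_0)L}P_-z(s_0)+\mathcal I(Wz).
$$
Now the first term lies in $Y_-$. Existence in $Y_-$ and uniqueness in $X$ give $z\in Y_-$. This proves the claim.

Since $v$ is bounded, parabolic smoothing shows that $\|v(s)\|_H$ is bounded for large $s$. So the claim applies with $k=2$. If $v/\mu_k\to0$, the claim gives $v/\mu_k\in Y_-$. Then $v/\mu_{k+1}=se^{s/2}v/\mu_k\in Y_+$, and the claim applies with $k+1$. ∎

**Proposition 6.** *Suppose that $\|v(s)\|=O(\mu_k(s))$ for some $k\ge2$. Take $u_1,u_2$ with the same blow-up time $T$. Then, near $(0,T)$,*
$$
|u_1-u_2|(x,t)\le C\operatorname{mM}\left\{\frac{(T-t)^{k/2-1-\beta}}{|\log(T-t)|^{k/2}},\ \frac{|x|^{k-2-2\beta}}{|\log|x||^{k-1-\beta}}\right\},
$$
*where $\operatorname{mM}=\min$ if $k<2+2\beta$ and $\operatorname{mM}=\max$ otherwise. At $x=0$ the second entry is understood as its limit.*

*Proof.* We use similarity variables centred at $x$, together with one energy inequality.

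**The energy inequality.** Let $g$ be a bounded solution of $g_s=(\mathcal L+c+q)g$, where $c$ is constant and $q$ is bounded. Then, for almost every $s$,
$$
\frac d{ds}\|g\|\le\Big(1+c+C\int|q|\rho\Big)\|g\|, \tag{16}
$$
with $C$ depending only on a bound for $|q|$.

To see this, normalize $\|g\|=1$ at the time considered. Gross's logarithmic Sobolev inequality [G] states that $\int g^2\log(g^2)\,\rho\le4\|\nabla g\|^2$. Jensen's inequality for the probability measure $g^2\rho\,dy$ gives
$$
\int g^2\big(4q-\log g^2\big)\rho\le\log\int e^{4q}\rho\le C\int|q|\rho .
$$
So $\int qg^2\rho\le\|\nabla g\|^2+C\int|q|\rho$, and (16) follows from the energy identity.

**Recentring.** For small $x\ne0$ and any function $g$, put $g^x(y,s)=g(y+xe^{s/2},s)$. The functions $w_i^x$ again solve (1). Set
$$
\sigma=-2\log|x|,\qquad \sigma'=\sigma+\log(K^2\sigma),
$$
where $K\ge1$ is fixed below. All constants are independent of $x$.

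By (6) with $t=1$, both $g=v$ and $g=w_i-\kappa$ satisfy
$$
|g(y,s)|\le Ce^{|y|^2/10}\|g(s-1)\|. \tag{17}
$$
Since $|xe^{\sigma/2}|=1$, it follows that
$$
\|v^x(\sigma)\|\le C\mu_k(\sigma),\qquad \|w_i^x(\sigma)-\kappa\|\le C/\sigma. \tag{18}
$$

**Times $s\ge\sigma'$.** Here we use a version of the known fact that smallness in $L^2_\rho$ at one time excludes type I blow-up; see [MS, §2.1] and the references there.

Let $n_i=\|w_i^x\|$ and $\nu=\min(p-1,1)$. Apply (16) with $c=-1-\beta$ and $q=|w_i^x|^{p-1}$. This gives
$$
n_i'\le(-\beta+C_0n_i^\nu)\,n_i ,
$$
where $C_0$ does not depend on $K$. Write $f(K)$ for the value of $f$ on $|\xi|=K$, and fix $K$ so that $C_0(2f(K))^\nu\le\beta/2$.

We have $|xe^{\sigma'/2}|=K\sqrt\sigma$ and $\sigma'/\sigma\to1$. So (2) and dominated convergence give $n_i(\sigma')\to f(K)$ as $x\to0$. For small $x$, therefore,
$$
n_i(s)\le2f(K)\,e^{-\beta(s-\sigma')/2}\qquad(s\ge\sigma').
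$$
Now apply (16) to $v^x$, with $c=-1-\beta$ and $|q|\le p\sum_i|w_i^x|^{p-1}$. Then $\int|q|\rho\le C\sum_in_i^\nu$, whose integral over $[\sigma',\infty)$ is bounded. Hence
$$
\|v^x(s)\|\le Ce^{-\beta(s-\sigma')}\|v^x(\sigma')\|\qquad(s\ge\sigma'). \tag{19}
$$

**Times $\sigma\le s\le\sigma'$.** Let $d_i=\|w_i^x-\kappa\|$. By (4) and (16) with $c=0$, we have $d_i'\le d_i+Cd_i^2$. Thus $e^{-s}d_i/(1+Cd_i)$ is nonincreasing. Since $d_i$ is bounded, (18) gives $d_i(s)\le Ce^{s-\sigma}/\sigma$. Consequently $\int_\sigma^{\sigma'}d_i\,ds\le C$.

Apply (16) to $v^x$, with $c=0$ and $\int|q|\rho\le C(d_1+d_2)$. Using (18) and $e^{s-\sigma}\le K^2\sigma$, we obtain
$$
\|v^x(s)\|\le Ce^{s-\sigma}\mu_k(\sigma)=C\Big(\frac s\sigma\Big)^ke^{k(s-\sigma)/2}\mu_k(s)\le Cs^{k/2}\mu_k(s). \tag{20}
$$

**Conclusion.** Let
$$
\Omega(s)=e^{\beta s}s^{k/2}\mu_k(s)=s^{-k/2}e^{(1+\beta-k/2)s}.
$$
For $s\ge\sigma+1$, inequality (6) applied to $v^x$, together with (19) and (20), gives
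$$
|u_1-u_2|(x,t)=e^{\beta s}|v^x(0,s)|\le Ce^{\beta s}\|v^x(s-1)\|\le C\,\Omega\big(\min(s,\sigma')\big).
$$
For large $s\le\sigma+1$, we have $|xe^{s/2}|\le e^{1/2}$, and the same final bound follows directly from (17). This also covers $x=0$, with $\sigma=\sigma'=\infty$.

Finally, $\Omega(s)$ is the first entry in the statement, and $\Omega(\sigma')$ is comparable to the second. The function $\Omega$ is eventually increasing if $k<2+2\beta$, and decreasing otherwise. This gives the minimum and the maximum, respectively. ∎

## 5. Proofs of Theorem B and Theorem 2

*Proof of Theorem B.* Let $w\in\mathcal S$. By Proposition 5, $s^2(w-\hat w)\to h_A$ in $H$ for some symmetric $A$. Let $w_A$ be given by Theorem 1 with $k=2$ and $h=h_A$. Then $(w-w_A)/\mu_2\to0$ in $H$, so Proposition 5 gives
$$
\|w-w_A\|=O(\mu_3)=O(s^{-3}e^{-s/2}).
$$
By (6), the same bound holds locally uniformly. The estimate in the variables $(x,t)$ is Proposition 6 with $k=3$, since $3<2+2\beta$ exactly when $p<3$. ∎

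*Proof of Theorem 2.* Note that $2p/(p-1)=2+2\beta$, so $m\ge2$. Start from $w_\emptyset=\hat w$. For $k=2,\dots,m$, fix a solution $w_{h_2,\dots,h_k}$ given by Theorem 1 with reference solution $w_{h_2,\dots,h_{k-1}}$ and mode $h_k\in E_k$. This defines the family.

Given $w\in\mathcal S$, Proposition 5 allows us to define successively
$$
h_k=\lim_{s\to\infty}\frac{w-w_{h_2,\dots,h_{k-1}}}{\mu_k}\in E_k,\qquad k=2,\dots,m,
$$
because each choice makes $(w-w_{h_2,\dots,h_k})/\mu_k\to0$ in $H$. One more application gives $\|w-w_{\mathbf h}\|=O(\mu_{m+1})$. Since $m+1\ge2+2\beta$, Proposition 6 shows that $u-u_{\mathbf h}\to0$ as $(x,t)\to(0,T)$.

Now let $\mathbf h'\ne\mathbf h$, and let $k\le m$ be the first index at which they differ. Then $(w-w_{\mathbf h'})/\mu_k$ converges in $L^2_\rho$ to the nonzero polynomial $h_k-h_k'$. Hence, for some $c>0$ and all large $s$,
$$
\sup_{|x|\le\sqrt{T-t}}|u-u_{\mathbf h'}|(x,t)\ge c\,e^{\beta s}\mu_k(s).
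$$
The right side tends to infinity because $k<2+2\beta$. So $u-u_{\mathbf h'}$ is unbounded near $(0,T)$. ∎
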